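\documentclass[3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oS}{\overline{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\begin{frontmatter}
\title{On Mallat's Convergence Conjecture for the Nonwindowed Scattering Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

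\begin{abstract}
The nonwindowed scattering transform is intended to be a norm preserving map into functions of infinite paths, obtained by letting the averaging window grow. Mallat derived this from a condition on the input, which he left as a conjecture. We prove the condition for every $f\in\Lb^2(\R^n)$, in every dimension, for Littlewood-Paley wavelets that have stretched exponential decay and a nonzero moment. This gives strong convergence and a Plancherel theorem with respect to the Dirac scattering measure. For the same wavelets and compactly supported inputs, the normalized $\Lb^q(\R^n)$ scattering coefficients, $1\le q\le2$, all converge to this limit along almost every path as the depth grows. For arbitrary wavelets in Mallat's class, we identify the limiting scattering distance as a Hellinger distance, and we obtain the Plancherel theorem after an explicit, arbitrarily small enlargement of the Dirac measure.
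\end{abstract}
\end{frontmatter}

\section{Introduction}
Convolutional networks compute features by alternating linear filters with pointwise nonlinearities. The scattering transform of Mallat \cite{mallat} is a model of this architecture in which the filters are wavelets and the nonlinearity is the modulus. It has been used in image classification and quantum chemistry \cite{brunamallat,hmp}. Mathematically, it was proposed as a substitute for the Fourier modulus: a translation invariant, norm preserving map on $\Lb^2(\R^n)$ that responds better to deformations.

We begin by recalling the construction; the precise hypotheses are in Section \ref{sec:notation}. Let $\psi_\lambda$, $\lambda\in\Lambda$, be Littlewood-Paley wavelets, where $\lambda=(j,\beta)$ consists of a spatial scale $2^j$ and an orientation $\beta$. For a path $p=(\lambda_1,\dots,\lambda_m)$ set
\[
U[\lambda]f=|f*\psi_\lambda|,\qquad U[p]f=U[\lambda_m]\cdots U[\lambda_1]f,\qquad S_J[p]f=U[p]f*\phi_J,
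\]
where $\phi_J$ is the low pass filter at scale $2^J$ and $U[\emptyset]f=f$. The windowed transform is $S_Jf=(S_J[p]f)_{p\in\Pc_J}$, where $\Pc_J$ is the set of finite paths all of whose letters have $j<J$. Its norm is given by $\|S_Jf\|^2=\sum_{p\in\Pc_J}\|S_J[p]f\|_2^2$.

On a finite path, the nonwindowed transform is $\|U[p]f\|_1/\|U[p]\delta\|_1$, with $\delta$ the Dirac mass. Chua, Hirn and Little \cite{chl} study the coefficients $\|U[p]f\|_q$ for $1\le q\le 2$. They prove boundedness, and deformation stability when $q>1$, at each fixed depth and with constants that depend on the depth.

The full nonwindowed transform of \cite[Section 3]{mallat} lives on the set $\Gamma$ of infinite paths. The analogue of Lebesgue measure there is the Dirac scattering measure $\mu$, which gives mass $\|U[p]\delta\|_2^2$ to the set $\Cc(p)$ of paths that begin with $p$. Let $\Cc_J(p)\subset\Cc(p)$ consist of the paths whose next letter has $j\ge J$, and put
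\begin{equation}\label{eq:SJ}
\oS_Jf=\sum_{p\in\Pc_J}\frac{\|S_J[p]f\|_2}{\|S_J[p]\delta\|_2}\,\one_{\Cc_J(p)},\qquad \oS f=\liminf_{J\to\infty}\oS_Jf .
\end{equation}
Fatou's lemma gives only $\|\oS f\|_{\Lb^2(\mu)}\le\|f\|_2$. Mallat proved that $\oS_Jf\to\oS f$ in $\Lb^2(\mu)$, with equality of norms, provided that there are sets $\Omega_J\subset\Pc_J$ for which
\begin{equation}\label{eq:M}\tag{M}
\lim_{J\to\infty}\sum_{p\in\Omega_J}\|S_J[p]f\|_2^2=0
\quad\text{and}\quad
\lim_{J\to\infty}\ \sup_{p\in\Pc_J\setminus\Omega_J}\left\|\frac{S_J[p]f}{\|S_J[p]f\|_2}-\frac{S_J[p]\delta}{\|S_J[p]\delta\|_2}\right\|_2=0 .
\end{equation}
This is condition (3.15) of \cite{mallat}. Conjecture 3.8 of that paper has two clauses: for integrable $f$, condition \eqref{eq:M} holds, and $\oS f$ is continuous in the path variable. In \cite[Section 2.2]{mallat}, the condition is conjectured on all of $\Lb^2(\R^n)$. Finite energy is the appropriate setting for \eqref{eq:M}; see Remark \ref{rem:L1}.

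Bruna \cite{bruna} proved continuity along paths of bounded length and slope. Getter and Trapasso \cite{gt} recently disproved the continuity clause, and they leave \eqref{eq:M} open. Much is known about energy decay for a fixed window \cite{waldspurger,fg}, and Getter \cite{getter} has shown that $\|S_Jf\|=\|f\|_2$ without any admissibility condition. These energy results sum over paths, whereas \eqref{eq:M} compares $f$ with $\delta$ on individual paths whose length grows with $J$. To our knowledge, \eqref{eq:M} has not been established on a dense set of inputs for any wavelet.

We prove \eqref{eq:M} for every $f\in\Lb^2(\R^n)$ when the wavelets are \emph{localized}, meaning that they are $O(e^{-|x|^\kappa})$ for some $\kappa>0$ and do not have all moments zero. Every exponentially decaying wavelet is localized. Consequently,
\[
\int_\Gamma|\oS f|^2\,d\mu=\|f\|_2^2\qquad\text{and}\qquad \|\oS f-\oS h\|_{\Lb^2(\mu)}=\lim_{J\to\infty}\|S_Jf-S_Jh\| .
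\]

The proof treats $\|U[p]f\|_2^2$ as the probability of the path $p$. A nonnegative function convolved with a much wider wavelet is nearly a multiple of that wavelet, so a large jump in scale erases everything about the input except its amplitude. We show that almost every path makes jumps that are large compared with the width of the propagated signal. This viewpoint is borrowed from the purification of quantum trajectories \cite{mk,bfpp}, although those results concern linear maps and are not used here. Positivity of autocorrelations, and their growth under the modulus, were used for energy decay in \cite{mallat,waldspurger,getter}. Here we also keep track of the increments produced by the modulus.

Section \ref{sec:notation} fixes notation. Sections \ref{sec:occ} and \ref{sec:rec} describe the scales along a typical path. Section \ref{sec:gen} treats general wavelets, Section \ref{sec:loc} treats localized ones, and Section \ref{sec:Lq} returns to the $\Lb^q(\R^n)$ coefficients. The main results are as follows.
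\begin{itemize}
\item For localized wavelets, \eqref{eq:M} and the Plancherel theorem hold on all of $\Lb^2(\R^n)$ (Theorem \ref{thm:main}). They also hold for a residual set of Schwartz wavelets (Proposition \ref{prop:generic}).
\item For localized wavelets and compactly supported $f$, the ratios $\|U[p]f\|_q/\|U[p]\delta\|_q$ converge to $\oS f$ along almost every infinite path, for all $q\in[1,2]$ (Theorem \ref{thm:Lq}). This is an almost everywhere substitute for the continuity clause.
\item For all wavelets in Mallat's class, $\lim_J\|S_Jf-S_Jh\|$ is the Hellinger distance between two measures on $\Gamma$. Strong convergence and the Plancherel theorem hold once an explicit measure of arbitrarily small mass is added to $\mu$ (Theorem \ref{thm:gen}).
\end{itemize}
Exactly analytic wavelets are not localized. The last result covers them, but we do not decide whether the added measure can be dropped for them.

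\section{Notation and Basic Properties}\label{sec:notation}
As in the proofs of \cite{mallat}, signals are real valued. Wavelets may be complex. The letters $c,C$ denote positive constants that may depend on the wavelets and change from line to line.

\subsection{Function Spaces}
We write $\widehat g(\omega)=\int g(x)e^{-ix\cdot\omega}dx$, and $\theta_j(x)=2^{-nj}\theta(2^{-j}x)$ for the dilates of a filter $\theta$. Let $u^\circ=u/\|u\|_2$, with $0^\circ=0$. We use this convention in \eqref{eq:M} as well. For $w\ne0$ we have $\|u^\circ-w^\circ\|_2\le2\|u-w\|_2/\|w\|_2$.

For a possibly complex $g\in\Lb^2(\R^n)$ and $s\in\{0,1\}$, define
\[
R_g(y)=\operatorname{Re}\int\overline{g(x)}g(x+y)\,dx,\qquad [g]_s=(2\pi)^{-n}\int|\omega|^s|\widehat g(\omega)|^2d\omega .
\]
The triangle inequality and Plancherel's theorem give
\begin{equation}\label{eq:R}
R_g\le R_{|g|},\qquad R_g(0)-R_g(y)\le2|y|^s[g]_s,\qquad [g]_1=c_n\int\frac{R_g(0)-R_g(y)}{|y|^{n+1}}\,dy .
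\end{equation}
In particular $[\,|g|\,]_1\le[g]_1$. For an integrable $g\ge0$ and $N>0$, the radius
\[
\rad_N(g)=\Big(\frac1{\|g\|_1}\int|x|^Ng(x)\,dx\Big)^{1/N}
\]
is nondecreasing in $N$. We set $\rad_N(0)=\infty$.

\subsection{Wavelets}
Let $\psi^\beta$, $\beta\in\mathcal B$, be finitely many nonzero $C^1$ functions. Put $\Lambda=\Z\times\mathcal B$ and $\psi_\lambda=(\psi^\beta)_j$ for $\lambda=(j,\beta)$. Throughout the paper we assume that
\begin{gather}
|\psi^\beta(x)|+|\nabla\psi^\beta(x)|\le C\theta(x),\qquad\text{where }\theta(x)=(1+|x|)^{-n-2},\label{eq:decay}\\
\sum_{\lambda\in\Lambda}\Psi_\lambda(\omega)=1\quad(\omega\ne0),\qquad\text{where }\Psi_\lambda(\omega)=\tfrac12\big(|\widehat\psi_\lambda(\omega)|^2+|\widehat\psi_\lambda(-\omega)|^2\big).\label{eq:LP}
\end{gather}
This class contains the wavelets of \cite{mallat}, where the $\psi^\beta$ are rotations of one function with real Fourier transform. The assumptions imply $\widehat{\psi^\beta}(0)=0$ and
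\begin{equation}\label{eq:Psi}
\Psi_\lambda(\omega)\le C\min\big(|2^j\omega|^2,|2^j\omega|^{-2}\big).
\end{equation}
The low pass filter $\phi\in\Lb^2(\R^n)$ is real and satisfies $|\widehat\phi|^2=\sum_{\lambda:\,j\ge0}\Psi_\lambda$. Thus $|\widehat\phi|^2\ge1/2$ on a ball $|\omega|\le c_0$, and for real $g$,
\begin{equation}\label{eq:energy}
\sum_\lambda\|g*\psi_\lambda\|_2^2=\|g\|_2^2,\qquad\sum_{\lambda:\,j\ge J}\|g*\psi_\lambda\|_2^2=\|g*\phi_J\|_2^2 .
\end{equation}
Since the modulus is nonexpansive, so are $S_J$ and $f\mapsto(U[p]f)_{p\in\Lambda^m}$; see \cite[Proposition 2.5]{mallat}.

\begin{lemma}\label{lem:wide}
For $u\in\Lb^1(\R^n)$,
\begin{equation}\label{eq:wide}
\Big\|u*\psi_\lambda-\Big(\int u\Big)\psi_\lambda\Big\|_2\le C\|\psi_\lambda\|_2\int|u(x)|\min(1,2^{-j}|x|)\,dx .
\end{equation}
If $g\ge0$ is integrable, then $\|(U[\lambda]g)^\circ-|\psi_\lambda|^\circ\|_2\le C(2^{-j}\rad_{1/2}(g))^{1/2}$.
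\end{lemma}
\begin{proof}
Integrate $\|\psi_\lambda(\cdot-x)-\psi_\lambda\|_2\le C\min(1,2^{-j}|x|)\|\psi_\lambda\|_2$ against $|u|$. For the second claim use $\min(1,t)\le t^{1/2}$, take moduli and normalize.
\end{proof}

The next lemma is a form of Wiener's principle for positive definite functions; compare \cite{shapiro} and the correlation lemma in \cite{getter}.

\begin{lemma}\label{lem:wiener}
If $g\in\Lb^2(\R^n)$ is nonnegative, then for all integers $J$ and $k\ge0$,
\[
\|g*\theta_J\|_2\le C\|g*\phi_J\|_2\qquad\text{and}\qquad\|g*\phi_{J+k}\|_2^2\ge c\,4^{-nk}\|g*\phi_J\|_2^2 .
\]
\end{lemma}
\begin{proof}
Choose a Schwartz function $b\ge0$ with $b\ge1$ on $[0,1]^n$ and $\widehat b$ supported in $|\omega|\le c_0$. Then $\|g*b_J\|_2\le C\|g*\phi_J\|_2$. Also $\theta\le C\sum_{z\in\Z^n}\theta(z)b(\cdot-z)$, which gives the first inequality because $g\ge0$. If $J\le j<J+k$, then $|\psi_\lambda|\le C\theta_j\le C2^{n(J+k-j)}\theta_{J+k}$. Hence $\|g*\psi_\lambda\|_2^2\le C4^{n(J+k-j)}\|g*\phi_{J+k}\|_2^2$. Sum over these $\lambda$ and use \eqref{eq:energy}.
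\end{proof}

\subsection{Measures on Paths}
An element of $\Gamma=\Lambda^{\mathbb N}$ is written $\gamma=(\lambda_1,\lambda_2,\dots)$ with $\lambda_m=(j_m,\beta_m)$, and $\gamma|_m=(\lambda_1,\dots,\lambda_m)$. Length is denoted by $|p|$ and concatenation by $+$. For $A\subset\Gamma$ let $A_p=\{\gamma:p+\gamma\in A\}$. A set of finite paths is \emph{prefix free} if its cylinders $\Cc(p)$ are disjoint.

By \eqref{eq:energy} and Kolmogorov's extension theorem, each $f\in\Lb^2(\R^n)$ defines a Borel measure $\mu_f$ on $\Gamma$ with
\[
\mu_f(\Cc(p))=\|U[p]f\|_2^2,\qquad\mu_f(\Cc_J(p))=\|S_J[p]f\|_2^2,\qquad\mu_f(A\cap\Cc(p))=\mu_{U[p]f}(A_p).
\]
The Dirac measure $\mu=\mu_\delta$ is defined on each $\Cc(\lambda)$ in the same way, using $U[\lambda]\delta=|\psi_\lambda|$. It is finite on each $\Cc(\lambda)$ and each $\Cc_J(p)$.

\begin{lemma}\label{lem:lip}
Let $f,h\in\Lb^2(\R^n)$ and let $A\subset\Gamma$ be a Borel set.
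\begin{enumerate}
\item[(a)] $|\mu_f(A)^{1/2}-\mu_h(A)^{1/2}|\le\|f-h\|_2$. In particular, $\{f:\mu_f\ll\nu\}$ is closed for every measure $\nu$.
\item[(b)] Let $\Tc$ be prefix free. Suppose that for each $p\in\Tc$ there is $h_p\in\Lb^2(\R^n)$ with $\|(U[p]f)^\circ-h_p^\circ\|_2\le\eps$ and $\mu_{h_p}(A_p)=0$. Then $\mu_f\big(A\cap\bigcup_{p\in\Tc}\Cc(p)\big)\le\eps^2\|f\|_2^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $A$ is a union of cylinders of one length, (a) follows from nonexpansiveness. Such sets form an algebra that generates the Borel sets, so we may approximate a general $A$ in the measure $\mu_f+\mu_h$. In (b), part (a) gives $\mu_{U[p]f}(A_p)\le\eps^2\|U[p]f\|_2^2$, and we sum over $\Tc$.
\end{proof}

We will use three standard facts about a filtration $(\mathcal H_r)$.
\begin{itemize}
\item The maximal inequality \cite{durrett}: a nonnegative supermartingale satisfies $\PP(\sup_rV_r>t)\le\EE V_1/t$.
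\item L\'evy's Borel-Cantelli lemma \cite{durrett}: if $E_r\in\mathcal H_{r+1}$, then almost surely infinitely many $E_r$ occur if and only if $\sum_r\PP(E_r\mid\mathcal H_r)=\infty$.
\item The Robbins-Siegmund theorem \cite{rs}: if $w_r,\xi_r\ge0$ are adapted and $\EE(w_{r+1}\mid\mathcal H_r)\le w_r+\xi_r$, then $w_r$ has a finite limit almost surely on $\{\sum_r\xi_r<\infty\}$.
\end{itemize}

\section{The Energy Passing Through a Scale is Bounded}\label{sec:occ}
Every layer of the nonwindowed cascade carries energy $\|f\|_2^2$. Nevertheless, the energy at a given scale is bounded even after summing over all layers.

\begin{theorem}\label{thm:occ}
For $f\in\Lb^2(\R^n)$, $j\in\Z$ and $s\in\{0,1\}$,
\[
\int_\Gamma\#\{m:j_m=j\}\,d\mu_f=\sum_p\sum_\beta\|U[p]f*\psi_{(j,\beta)}\|_2^2\le C2^{js}[f]_s,
\]
where $p$ ranges over all finite paths and $C$ depends only on the wavelets.
\end{theorem}
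\begin{proof}
Assume $[f]_s<\infty$. Write $R_p=R_{U[p]f}$ and $k_\lambda=R_{\psi_\lambda}$. The kernel $k_\lambda$ is even, $\widehat k_\lambda=\Psi_\lambda$, and $\int(1+|y|)|k_\lambda|<\infty$. Since $U[p]f$ is real, the autocorrelation of $U[p]f*\psi_\lambda$ is $R_p*k_\lambda$. By \eqref{eq:R},
\[
R_{p+\lambda}=R_p*k_\lambda+E_{p+\lambda}\qquad\text{with }E_{p+\lambda}\ge0 .
\]
By \eqref{eq:LP} we have $\sum_\lambda R_p*k_\lambda=R_p$. Telescoping therefore gives, for every $m$,
\begin{equation}\label{eq:tele}
0\le\sum_{1\le|p|\le m}E_p(y)=\sum_{|p|=m}R_p(y)-R_f(y)\le R_f(0)-R_f(y)\le2|y|^s[f]_s .
\end{equation}
Together with \eqref{eq:R} and \eqref{eq:energy}, this also shows that $\sum_{|p|=m}[U[p]f]_s\le[f]_s$.

Fix $m$ and define
\[
d\sigma=(2\pi)^{-n}\sum_{|p|\le m}|\widehat{U[p]f}|^2d\omega,\qquad Q_i=\{2^{-i}\le|\omega|<2^{1-i}\},\qquad X=\sup_{i\in\Z}2^{-is}\sigma(Q_i).
\]
Then $X\le(m+1)[f]_s<\infty$. We will show that $X\le C[f]_s$ uniformly in $m$.

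Let $K=n+1$, and let $\lambda^i$ be the letter $\lambda$ repeated $i$ times. Since $U[p+\lambda^K]f\ge0$,
\begin{equation}\label{eq:iterate}
0\le R_{p+\lambda^K}=R_p*k_\lambda^{*K}+\sum_{i=1}^KE_{p+\lambda^i}*k_\lambda^{*(K-i)} .
\end{equation}
For $t\ge1$, consider the nonnegative function
\[
b(y)=(4\pi)^{-n/2}\big(e^{-|y|^2/(4t^2)}-e^{-|y|^2/4}\big),\qquad\widehat b(\omega)=t^ne^{-t^2|\omega|^2}-e^{-|\omega|^2}.
\]
Integrate \eqref{eq:iterate} against $b_j$, where $\lambda=(j,\beta)$, and sum over $|p|\le m$. For fixed $i$ the paths $p+\lambda^i$ are distinct. By \eqref{eq:tele} and scaling, the terms containing $E$ contribute at most
\[
2[f]_s\sum_{i=1}^K\int|y|^s\,|k_\lambda^{*(K-i)}*b_j|\,dy\le C_t2^{js}[f]_s .
\]
Writing the remaining term in frequency, we obtain
\begin{equation}\label{eq:absorb}
\int\Psi_\lambda^Ke^{-|2^j\omega|^2}d\sigma\le t^n\int\Psi_\lambda^Ke^{-t^2|2^j\omega|^2}d\sigma+C_t2^{js}[f]_s .
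\end{equation}
Split the first term on the right over the annuli $Q_{j-u}$. By \eqref{eq:Psi}, it is at most
\[
Ct^n2^{js}X\sum_{u\in\Z}2^{(2K-s)u}e^{-t^24^u}\le Ct^{n+s-2K}2^{js}X\le Ct^{-1}2^{js}X,
\]
with $C$ independent of $t$.

By \eqref{eq:LP} and \eqref{eq:Psi}, there is $i_0$ such that $\sum_{\lambda:|j-i|\le i_0}\Psi_\lambda\ge1/2$ on $Q_i$ for every $i$. This sum has boundedly many terms, so $\sum_{\lambda:|j-i|\le i_0}\Psi_\lambda^Ke^{-|2^j\omega|^2}\ge c$ on $Q_i$. Summing \eqref{eq:absorb} over these $\lambda$, dividing by $2^{is}$ and taking the supremum over $i$ yields
\[
X\le Ct^{-1}X+C_t[f]_s .
\]
A large fixed $t$ gives $X\le C[f]_s$. Finally, $\int\Psi_\lambda\,d\sigma\le CX\sum_i4^{-|i-j|}2^{is}\le C2^{js}[f]_s$. Let $m\to\infty$.
\end{proof}

\begin{corollary}\label{cor:escape}
For $f\in\Lb^2(\R^n)$ or $f=\delta$, we have $j_m\to\infty$ almost everywhere with respect to $\mu_f$.
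\end{corollary}
\begin{proof}
If $[f]_1<\infty$, sum Theorem \ref{thm:occ} with $s=1$ over $j<J$. Lemma \ref{lem:lip}(a) extends the conclusion to $\Lb^2(\R^n)$. For $\delta$, apply it to each $|\psi_\lambda|$.
\end{proof}

From now on we discard the paths with $j_m\not\to\infty$. On the remaining set, $\{\Cc_J(p):p\in\Pc_J\}$ is a partition. These partitions refine as $J$ increases and generate the Borel sets. In particular $\|S_Jf\|=\|f\|_2$, in agreement with \cite{getter}.

\section{Large Jumps in Scale}\label{sec:rec}
Fix $h\in\Lb^2(\R^n)$ or $h=\delta$, and a first letter $\lambda_1$ with $U[\lambda_1]h\ne0$. Let $\PP$ be the restriction of $\mu_h$ to $\Cc(\lambda_1)$, normalized to be a probability. Constants may now depend on $h$ and $\lambda_1$. Let $\Fc_m$ be generated by $\gamma|_m$, and put
\[
g_m=(U[\gamma|_m]h)^\circ\ge0\qquad(m\ge1).
\]
Given $\Fc_m$, the rest of the path has law $\mu_{g_m}$. The same holds at finite stopping times.

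Define the record times and record scales by
\[
T_1=1,\qquad J_r=j_{T_r},\qquad T_{r+1}=\min\{m:j_m>J_r\}.
\]
\emph{Block $r$} consists of the times $T_r\le m\le\tau_r$, where $\tau_r=T_{r+1}-1$. Its length is $L_r=T_{r+1}-T_r$, and $r(m)$ is the index of the block containing $m$. Let $\Gc_r$ be generated by the finite path $\gamma|_{\tau_r}$, so that $\Fc_{T_r}\subset\Gc_r\subset\Fc_{T_{r+1}}$. The atoms of $\Gc_r$ are sets $\Cc_{J}(p)$ with $J=J_r+1$. Therefore
\begin{equation}\label{eq:exit}
\PP(\lambda_{T_{r+1}}=\lambda\mid\Gc_r)=\frac{\|g_{\tau_r}*\psi_\lambda\|_2^2}{\|g_{\tau_r}*\phi_{J_r+1}\|_2^2}\qquad(j>J_r).
\end{equation}
Call a path \emph{regular} if, for all sufficiently large $r$,
\[
L_r\le(\log r)^3\qquad\text{and}\qquad2^{J_r-j_m}\le r^4\ \text{ for all $m$ in block $r$.}
\]

\begin{lemma}\label{lem:rec}
The following statements hold.
\begin{enumerate}
\item[(a)] $\PP(2^{J_{r+1}-J_r}\ge t\mid\Gc_r)\ge ct^{-2n}$ for all $t\ge1$.
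\item[(b)] $\sup_r\EE L_r<\infty$.
\item[(c)] Almost every path is regular.
\item[(d)] $\PP\big(\|g_{\tau_r}\|_1^2<\eta2^{nJ_r},\ L_r\le t\mid\Fc_{T_r}\big)\le C\eta t$ for all $\eta,t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:exit} and Lemma \ref{lem:wiener} with $k=\lfloor\log_2t\rfloor$.

For (b), we first claim that every nonnegative $g\in\Lb^2(\R^n)$ satisfies
\[
\sum_{\lambda:\,j\ge J}2^j[g*\psi_\lambda]_1=(2\pi)^{-n}\sum_{\lambda:\,j\ge J}\int|2^j\omega|\Psi_\lambda|\widehat g|^2d\omega\le C\|g*\phi_J\|_2^2 .
\]
On $|\omega|\le c_02^{-J}$, this follows from \eqref{eq:Psi} and $|\widehat\phi_J|^2\ge1/2$. Elsewhere $|2^j\omega|\le C2^{J-j}|2^j\omega|^2$, so that region contributes at most $C\sum_{\lambda:j\ge J}2^{J-j}\|g*(\nabla\psi^\beta)_j\|_2^2$. By \eqref{eq:decay} and Lemma \ref{lem:wiener}, each of these norms is at most $C\|g*\phi_j\|_2\le C\|g*\phi_J\|_2$. This proves the claim.

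The claim and \eqref{eq:exit} give $\EE(2^{J_r}[g_{T_r}]_1)\le C$ for $r\ge2$. The same bound holds for $r=1$, since $[g_1]_1<\infty$. Let
\[
Y_r=\sum_{m=T_r}^{\tau_r}2^{(J_r-j_m)/2}\ge L_r .
\]
Theorem \ref{thm:occ}, applied to $g_{T_r}$ with $s=1$, gives
\[
\EE(Y_r\mid\Fc_{T_r})\le1+C\sum_{j\le J_r}2^{(J_r-j)/2}2^j[g_{T_r}]_1\le1+C2^{J_r}[g_{T_r}]_1 .
\]
Thus $\sup_r\EE Y_r<\infty$, which proves (b).

By the Borel-Cantelli lemma, almost surely $Y_r\le r^2$ for all large $r$. For these $r$, every scale in block $r$ lies in $I_r=[J_r-4\log_2r,J_r]$, which is the second requirement of regularity. By Theorem \ref{thm:occ} with $s=0$, the conditional expected number of visits to $I_r$ after any stopping time $T\ge T_r$ is at most $C\log r$, for $r\ge2$. So the conditional probability of $V=\lceil2C\log r\rceil$ or more further visits is at most $1/2$. Restarting after every $V$ visits, the probability of $kV$ or more visits after $T_r$ is at most $2^{-k}$. Take $k=\lceil2\log_2r\rceil$ and apply the Borel-Cantelli lemma again. Almost surely $L_r=O((\log r)^2)$, which proves (c).

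For (d), given $\Fc_m$ and $r(m)=r$, the probability that $m=\tau_r$ is $\|g_m*\phi_{J_r+1}\|_2^2\le C2^{-nJ_r}\|g_m\|_1^2$. Sum over $T_r\le m<T_r+\lfloor t\rfloor$.
\end{proof}

\section{Convergence for General Wavelets}\label{sec:gen}
In this section we assume only \eqref{eq:decay} and \eqref{eq:LP}.

\subsection{The Cascade Forgets its Input}
We first show that, at the end of a block, the propagated signal is unlikely to be much wider than the record scale.

\begin{lemma}\label{lem:tight}
If $h\in\Lb^2(\R^n)$ has compact support, then
\[
\lim_{t\to\infty}\sup_r\mu_h\big(\rad_{1/2}(U[\gamma|_{\tau_r}]h)>t2^{J_r}\big)=0 .
\]
\end{lemma}
\begin{proof}
It suffices to treat each first letter, so we work with $\PP$. Let $a=n/2+1$ and $v(x)=|x|^a$. For real $g$ with $\|g\|_2=1$, set $W(g)=\|vg\|_2^{1/a}$. Note that $W(g_1)<\infty$ by \eqref{eq:decay}. H\"older's inequality, and Cauchy-Schwarz with the weight $1+v/W(g)^a$, give
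\begin{equation}\label{eq:moments}
\big\||x|^{a-1}g\big\|_2\le W(g)^{a-1},\qquad\int|x|^s|g|\,dx\le CW(g)^{n/2+s}\quad(s=0,\tfrac12).
\end{equation}
Since $|v(x)-v(y)|\le C(|x-y||y|^{a-1}+|x-y|^a)$, Young's inequality yields
\begin{align*}
\|v\,(g*\psi_\lambda)-(vg)*\psi_\lambda\|_2&\le C\big\||x|\psi_\lambda\big\|_1\big\||x|^{a-1}g\big\|_2+C\|v\psi_\lambda\|_2\|g\|_1\\
&\le C2^jW(g)^{a-1}.
\end{align*}
Given $\rho>0$, let $\rho_\lambda=\max(\rho,2^{j-1})$. As $a>1$, we have $\sum_\lambda4^j\rho_\lambda^{-2a}\le C\rho^{2-2a}$. Applying \eqref{eq:energy} to $vg$, we get
\begin{equation}\label{eq:step}
\Big(\sum_\lambda\rho_\lambda^{-2a}\|v\,U[\lambda]g\|_2^2\Big)^{1/2}\le\Big(\frac{W(g)}\rho\Big)^a+C_1\Big(\frac{W(g)}\rho\Big)^{a-1}\le\Big(\frac{W(g)}\rho+C_1\Big)^a .
\end{equation}

Define
\[
Z_m=2^{r(m)-J_{r(m)}}W(g_m),\qquad D_m=Z_1+C_1\sum_{1\le i<m}2^{r(i)} .
\]
Take $\rho=2^{J_{r(m)}}$. Whether or not the next letter $\lambda$ sets a record, $2^{r(m+1)-J_{r(m+1)}}=2^{r(m)}/\rho_\lambda$. Hence \eqref{eq:step} says that
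\[
\EE(Z_{m+1}^{2a}\mid\Fc_m)^{1/(2a)}\le Z_m+D_{m+1}-D_m .
\]
The variable $D_{m+1}$ is $\Fc_m$-measurable. By Minkowski's inequality, for every constant $D>0$ the process $(Z_m+D-D_m)^{2a}\one_{\{D_m\le D\}}$ is a nonnegative supermartingale with initial value at most $D^{2a}$. Therefore
\[
\PP(D_m\le D\text{ and }Z_m>tD\text{ for some }m)\le t^{-2a}.
\]
By Lemma \ref{lem:rec}(b), $\EE D_{\tau_r}\le C2^r$. Taking $D=t2^r$ with $t\ge1$, we find that $W(g_{\tau_r})\le t^22^{J_r}$ outside an event of probability $C/t$. By Lemma \ref{lem:rec}(b) and (d), also $\|g_{\tau_r}\|_1\ge t^{-1}2^{nJ_r/2}$ outside an event of probability $C/t$. When both hold, \eqref{eq:moments} gives $\rad_{1/2}(g_{\tau_r})\le Ct^{2n+4}2^{J_r}$.
\end{proof}

Let $e_m(f)=\|(U[\gamma|_m]f)^\circ-|\psi_{\lambda_m}|^\circ\|_2$. By Lemma \ref{lem:wide},
\begin{equation}\label{eq:forget}
e_{T_{r+1}}(f)^2\le C2^{-J_{r+1}}\rad_{1/2}(U[\gamma|_{\tau_r}]f).
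\end{equation}

\begin{proposition}\label{prop:forget}
Let $f,h\in\Lb^2(\R^n)$ have compact support, and let $\nu=\mu_f\wedge\mu_h$ be the largest measure below both $\mu_f$ and $\mu_h$. Then $\liminf_m(e_m(f)+e_m(h))=0$ almost everywhere with respect to $\nu$.
\end{proposition}
\begin{proof}
Let $G_r(t)\in\Gc_r$ be the event that $U[\gamma|_{\tau_r}]f$ and $U[\gamma|_{\tau_r}]h$ both have $\rad_{1/2}$ at most $t2^{J_r}$. By Lemma \ref{lem:tight}, $\sup_r\nu(G_r(t)^c)\to0$ as $t\to\infty$. By Fatou's lemma, for $\nu$-almost every path there is an integer $t$ such that $G_r(t)$ occurs infinitely often.

Fix positive integers $t,k$. By Lemma \ref{lem:rec}(a) for the input $f$, the event $G_r(t)\cap\{2^{J_{r+1}-J_r}\ge k\}\in\Gc_{r+1}$ has conditional probability at least $ck^{-2n}\one_{G_r(t)}$ given $\Gc_r$. By L\'evy's lemma, outside a $\mu_f$-null set it occurs infinitely often whenever $G_r(t)$ does. At those times \eqref{eq:forget} bounds $e_{T_{r+1}}(f)+e_{T_{r+1}}(h)$ by $C(t/k)^{1/2}$. Let $k\to\infty$.
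\end{proof}

\subsection{The Limiting Transform}
Choose summable numbers $c_p>0$, indexed by the paths of length at least two, and let $\lambda(p)$ be the last letter of $p$. Define
\[
\mu^*(A)=\mu(A)+\sum_{|p|\ge2}c_p\,\mu_{|\psi_{\lambda(p)}|^\circ}(A_p).
\]
Each added term restarts the cascade from a Dirac mass at a later layer. The added mass $\sum c_p$ can be as small as we like. Define $\oS{}^*_Jf$ and $\oS{}^*f$ as in \eqref{eq:SJ}, with $\mu^*(\Cc_J(p))^{1/2}$ in place of $\|S_J[p]\delta\|_2=\mu(\Cc_J(p))^{1/2}$. Terms with zero denominator are omitted.

\begin{lemma}\label{lem:mart}
If $\mu_f\ll\mu$, then $\oS_Jf\to(d\mu_f/d\mu)^{1/2}$ almost everywhere and in $\Lb^2(\mu)$. The same holds for $\oS{}^*_J$ and $\mu^*$.
\end{lemma}
\begin{proof}
On each $\Cc(\lambda)$ and for large $J$, the function $(\oS_Jf)^2$ is the conditional expectation of $d\mu_f/d\mu$ given the partition $\{\Cc_J(p)\}$. It converges almost everywhere to $d\mu_f/d\mu$ by the martingale convergence theorem. All these functions have integral $\|f\|_2^2$ over $\Gamma$, so the convergence holds in $\Lb^1(\mu)$ by Scheff\'e's lemma. Now use $|\sqrt x-\sqrt y|^2\le|x-y|$. The proof for $\mu^*$ is identical.
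\end{proof}

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:decay} and \eqref{eq:LP}, and let $f,h\in\Lb^2(\R^n)$.
\begin{enumerate}
\item[(a)] We have $\oS{}^*_Jf\to\oS{}^*f$ almost everywhere and in $\Lb^2(\mu^*)$, and $d\mu_f=|\oS{}^*f|^2d\mu^*$. In particular $\|\oS{}^*f\|_{\Lb^2(\mu^*)}=\|f\|_2$.
\item[(b)] The limiting scattering distance is the Hellinger distance between $\mu_f$ and $\mu_h$:
\[
\lim_{J\to\infty}\|S_Jf-S_Jh\|^2=\int_\Gamma\big(\sqrt{d\mu_f}-\sqrt{d\mu_h}\big)^2=\|\oS{}^*f-\oS{}^*h\|_{\Lb^2(\mu^*)}^2 .
\]
\item[(c)] The signal $f$ satisfies \eqref{eq:M} if and only if $\mu_f\ll\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $f$ have compact support and let $\mu^*(A)=0$. Then $\mu_{|\psi_{\lambda(p)}|}(A_p)=0$ for every nonempty $p$. Let $\Tc$ consist of the nonempty paths with $\|(U[p]f)^\circ-|\psi_{\lambda(p)}|^\circ\|_2<\eps$ that have no shorter prefix with this property. By Proposition \ref{prop:forget} with $h=f$, their cylinders cover $\mu_f$-almost all of $\Gamma$. Lemma \ref{lem:lip}(b) gives $\mu_f(A)\le\eps^2\|f\|_2^2$ for every $\eps>0$, so $\mu_f\ll\mu^*$. Lemma \ref{lem:lip}(a) extends this to all $f$, and Lemma \ref{lem:mart} finishes the proof.

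(b) Put $\Delta(u,w)=\|u\|_2\|w\|_2\|u^\circ-w^\circ\|_2^2$, so that $\|u-w\|_2^2=(\|u\|_2-\|w\|_2)^2+\Delta(u,w)$. Then
\begin{equation}\label{eq:split}
\|S_Jf-S_Jh\|^2=\|\oS{}^*_Jf-\oS{}^*_Jh\|_{\Lb^2(\mu^*)}^2+\Delta_J(f,h),\qquad\Delta_J(f,h):=\sum_{p\in\Pc_J}\Delta(S_J[p]f,S_J[p]h).
\end{equation}
By (a), the assertion is equivalent to $\Delta_J(f,h)\to0$. The distances in (b) are Lipschitz in $f$ and $h$, uniformly in $J$, so we may assume compact support. Homogeneity and nonexpansiveness give
\[
\Delta_J(u,w)=\|u\|_2\|w\|_2\,\Delta_J(u^\circ,w^\circ)\le\Delta(u,w).
\]
Let $\Tc$ now consist of the minimal paths with $\|(U[p]f)^\circ-(U[p]h)^\circ\|_2<\eps$. Take a finite $\Tc_0\subset\Tc$ and let $A$ be the complement of $\bigcup_{p\in\Tc_0}\Cc(p)$. Once $\Tc_0\subset\Pc_J$, each $p'\in\Pc_J$ either extends a member of $\Tc_0$ or has $\Cc_J(p')\subset A$. Hence
\[
\Delta_J(f,h)\le\sum_{p\in\Tc_0}\Delta(U[p]f,U[p]h)+4\int_A\oS{}^*_Jf\;\oS{}^*_Jh\,d\mu^* .
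\]
The sum is at most $\eps^2\|f\|_2\|h\|_2$. As $J\to\infty$, the integral tends to $\int_A\oS{}^*f\,\oS{}^*h\,d\mu^*$. As $\Tc_0$ exhausts $\Tc$, Proposition \ref{prop:forget} shows that $A$ decreases to a $(\mu_f\wedge\mu_h)$-null set. On such a set $\oS{}^*f\,\oS{}^*h=0$ almost everywhere. Thus $\limsup_J\Delta_J(f,h)\le\eps^2\|f\|_2\|h\|_2$ for every $\eps>0$.

(c) Let $\alpha_J=\|(S_J[p]f)^\circ-(S_J[p]\delta)^\circ\|_2$ on $\Cc_J(p)$. Condition \eqref{eq:M} says exactly that $\alpha_J\to0$ in $\mu_f$-measure. Suppose $\mu_f\ll\mu$. For each $\lambda$ and large $J$,
\[
\int_{\Cc(\lambda)}\alpha_J^2\,\oS_Jf\,d\mu=\Delta_J(U[\lambda]f,|\psi_\lambda|),
\]
and this tends to zero by (b). Since $\alpha_J\le2$ and $\mu(\Cc(\lambda))<\infty$, Lemma \ref{lem:mart} lets us replace $\oS_Jf$ by $\oS f$. As $d\mu_f=|\oS f|^2d\mu$ is finite, $\alpha_J\to0$ in $\mu_f$-measure on each $\Cc(\lambda)$, and hence on $\Gamma$.

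Conversely, let $\mu(A)=0$. For any $t\ge0$, Lemma \ref{lem:lip}(a) and \eqref{eq:energy} give
\[
\mu_f(A\cap\Cc_J(p))\le\sum_{\lambda:\,j\ge J}\|U[p+\lambda]f-tU[p+\lambda]\delta\|_2^2\le\|S_J[p]f-tS_J[p]\delta\|_2^2 .
\]
Minimizing over $t$ and summing over $p\in\Pc_J$ yields $\mu_f(A)\le\int\alpha_J^2\,d\mu_f$. This tends to zero under \eqref{eq:M}.
\end{proof}

\begin{remark}\label{rem:degenerate}
Assumptions \eqref{eq:decay} and \eqref{eq:LP} alone do not imply $\mu_f\ll\mu$. Let $n=1$, and take a single wavelet $\psi^0$ satisfying \eqref{eq:LP} whose Fourier transform is smooth, nonnegative, supported in $[1/2,2]$ and positive at $1$. Let $\widehat b$ be a small, narrow, even, nonnegative smooth bump at the origin. Replace $\psi^0$ by the pair $\psi^1=e^{ix}b^2$ and $\psi^2$, where $\widehat{\psi^2}=(|\widehat{\psi^0}|^2-|\widehat{\psi^1}|^2)^{1/2}$. Since $|\psi^1|=b^2$ is band limited, $\mu$ vanishes on the paths with $\lambda_1=(0,1)$ and $j_2$ sufficiently negative. If $\widehat f(\omega)=|\omega|-1$ for $1/2\le|\omega|\le2$, then $|f*\psi^1|=|(b^2)'|$ has a corner at $0$. It is not band limited, so $\mu_f$ charges those paths. The assumption in \cite{mallat} that all $U[p]\delta$ are nonzero excludes this example.
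\end{remark}

\section{Convergence for Localized Wavelets}\label{sec:loc}
A family satisfying \eqref{eq:decay} and \eqref{eq:LP} is \emph{localized} if, for some $\kappa>0$ and every $\beta$,
\begin{equation}\label{eq:loc}
|\psi^\beta(x)|\le Ce^{-|x|^\kappa}\qquad\text{and}\qquad\int x^{\vec\alpha}\psi^\beta(x)\,dx\ne0\ \text{ for some multi-index }\vec\alpha .
\end{equation}
Under exponential decay the moment condition is automatic, because the Fourier transform is then real analytic. Examples are the $C^1$ Daubechies and Battle-Lemari\'e wavelets and their tensor product systems \cite{daubechies}. Complex examples are given by $\widehat\psi(\omega)=\widehat{\psi^0}(\omega)(1+\tanh t\omega)^{1/2}$, where $\psi^0$ is the centered cubic Battle-Lemari\'e wavelet. As $t\to\infty$, these converge in $\Lb^2(\R)$ to the analytic wavelet used in \cite{mallat}.

\subsection{The Plancherel Theorem}
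Lemma \ref{lem:tight} controls a signal along paths that are typical for that same signal. To compare $\mu_f$ with $\mu$, we must control $U[p]\delta$ along paths that are typical for $f$. For localized wavelets we can control it along every regular path.

\begin{lemma}\label{lem:loss}
Assume \eqref{eq:loc}. There is $M\ge1$ such that every nonzero integrable $g\ge0$ with $\rad_N(g)<\infty$, where $N\ge1$, satisfies
\begin{align}
\|U[\lambda]g\|_1&\ge c\,(1+2^{-j}\rad_N(g))^{-M}\|g\|_1,\label{eq:loss}\\
\rad_N(U[\lambda]g)&\le\Big(\frac{C\|g\|_1}{\|U[\lambda]g\|_1}\Big)^{1/N}\big(\rad_N(g)+CN^{1/\kappa}2^j\big).\label{eq:grow}
\end{align}
The constants do not depend on $N$, $\lambda$ or $g$.
\end{lemma}
\begin{proof}
By Taylor's theorem and the moment condition, there is $M$ with $\sup_{|\omega|\le t}|\widehat{\psi^\beta}(\omega)|\ge ct^M$ for $0<t\le1$ and all $\beta$. Since $g\ge0$, we have $|\widehat g(\omega)|\ge\|g\|_1/2$ whenever $|\omega|\le1/(2\rad_N(g))$. Now \eqref{eq:loss} follows from $\|g*\psi_\lambda\|_1\ge\|\widehat g\,\widehat\psi_\lambda\|_\infty$. Next, $U[\lambda]g\le g*|\psi_\lambda|$ and Minkowski's inequality give
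\[
\int|x|^NU[\lambda]g\,dx\le\|g\|_1\|\psi^\beta\|_1\big(\rad_N(g)+2^j\rad_N(|\psi^\beta|)\big)^N .
\]
The decay in \eqref{eq:loc} implies $\rad_N(|\psi^\beta|)\le CN^{1/\kappa}$, which proves \eqref{eq:grow}.
\end{proof}

For a block index $r$, we abbreviate
\[
\ell=\log r,\qquad N=\ell^5,\qquad B=4+5/\kappa .
\]

\begin{lemma}\label{lem:path}
Assume \eqref{eq:loc}. Let $h$ be $\delta$ or a nonzero compactly supported function in $\Lb^2(\R^n)$. Then $U[p]h\ne0$ for all $p$. If $\gamma$ is regular and $u_m=U[\gamma|_m]h$, then for all sufficiently large $r$,
\[
\rad_N(u_m)\le\ell^B2^{J_{r(m)}}\quad(1\le m\le\tau_r),\qquad\|u_m\|_1\ge r^{-5M}\|u_{m-1}\|_1\quad(2\le m\le\tau_r).
\]
\end{lemma}
\begin{proof}
We have $u_1\ne0$ because $\widehat h$ is real analytic. The function $u_1$ has stretched exponential decay, so $\rad_N(u_1)\le C'N^{1/\kappa}2^{j_1}$ for all $N\ge1$. Here $C'$ depends on $h$ and $\lambda_1$, and we take it larger than the constant in \eqref{eq:grow}. Lemma \ref{lem:loss} then shows inductively that no $U[p]h$ vanishes.

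Let $r$ be large enough to absorb the finitely many exceptions in the definition of regularity. Then every block up to block $r$ has length at most $\ell^3$, and $2^{J_{r(m)}-j_m}\le r^4$ for all $m\le\tau_r$. We argue by induction on $m$, increasing $r$ where needed in a way that does not depend on $m$. The case $m=1$ is clear.

Suppose the radius bound holds at all times before $m\le\tau_r$. For $2\le i\le m$ we have $2^{-j_i}\rad_N(u_{i-1})\le\ell^Br^4$, so \eqref{eq:loss} gives $\|u_i\|_1\ge r^{-5M}\|u_{i-1}\|_1$. The first factor in \eqref{eq:grow} is then at most $e^\eta$, where $\eta=6M\ell^{-4}$. Iterating \eqref{eq:grow},
\[
\rad_N(u_m)\le C'N^{1/\kappa}\sum_{i=1}^m2^{j_i}e^{\eta(m-i+1)} .
\]
If $r(i)=r(m)-k$, then $j_i\le J_{r(m)}-k$ and $m-i+1\le(k+1)\ell^3$. For large $r$ we have $e^{\eta\ell^3}\le3/2$. Thus
\[
\rad_N(u_m)\le C'\ell^{5/\kappa}\ell^3\,2^{J_{r(m)}}\sum_{k\ge0}2^{-k}(3/2)^{k+1}=6C'\ell^{B-1}2^{J_{r(m)}}\le\ell^B2^{J_{r(m)}} .\qedhere
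\]
\end{proof}

\begin{theorem}\label{thm:main}
Suppose the wavelets are localized. Then every $f\in\Lb^2(\R^n)$ satisfies \eqref{eq:M}, and $\oS_Jf\to\oS f$ almost everywhere and in $\Lb^2(\mu)$. For all $f,h\in\Lb^2(\R^n)$ and all finite paths $p$,
\[
\int_\Gamma|\oS f|^2d\mu=\|f\|_2^2,\qquad\int_{\Cc(p)}|\oS f|^2d\mu=\|U[p]f\|_2^2,\qquad\|\oS f-\oS h\|_{\Lb^2(\mu)}=\lim_{J\to\infty}\|S_Jf-S_Jh\| .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:mart} and Theorem \ref{thm:gen}, it suffices to show that $\mu_f\ll\mu$. By Lemma \ref{lem:lip}(a), we may assume that $f$ is nonzero with compact support.

By Lemma \ref{lem:rec}(a), the event $2^{J_{r+1}-J_r}\ge r^{1/(2n)}$ has conditional probability at least $c/r$ given $\Gc_r$. The harmonic series diverges, so by L\'evy's lemma this event occurs infinitely often on $\mu_f$-almost every path. Almost every path is also regular. Along these $r$, Lemma \ref{lem:path} and \eqref{eq:forget} give
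\[
e_{T_{r+1}}(f)^2+e_{T_{r+1}}(\delta)^2\le C(\log r)^Br^{-1/(2n)}\longrightarrow0 .
\]
Therefore
\begin{equation}\label{eq:sync}
\liminf_{m\to\infty}\big\|(U[\gamma|_m]f)^\circ-(U[\gamma|_m]\delta)^\circ\big\|_2=0\qquad\text{for $\mu_f$-almost every }\gamma .
\end{equation}
Let $\mu(A)=0$. Apply Lemma \ref{lem:lip}(b), with $h_p=U[p]\delta$, to the minimal nonempty paths at which the distance in \eqref{eq:sync} is less than $\eps$. This gives $\mu_f(A)\le\eps^2\|f\|_2^2$ for every $\eps>0$.
\end{proof}

\begin{remark}\label{rem:L1}
Finite energy cannot be omitted from \eqref{eq:M}, for any wavelet. For integers $J,K$, let $O_{J,K}$ be the set of $f\in\Lb^1(\R^n)$ for which the paths with $\alpha_J>1/2$ carry energy greater than $K$. This set is open, since each $S_J[p]:\Lb^1\to\Lb^2$ is continuous. To see that it is dense, add to $f\in\Lb^1\cap\Lb^2$ a translate $g(\cdot-z)$ with $\|g\|_1$ small and $\|g\|_2$ large. As $|z|\to\infty$, the sum $\sum_p\langle S_J[p]g(\cdot-z),(S_J[p]\delta)^\circ\rangle^2$ tends to zero. By nonexpansiveness, for large $|z|$ the paths on which $f+g(\cdot-z)$ has $\alpha_J\le1/2$ carry energy at most $2(\|f\|_2+1)^2$. The total energy is as large as we wish. Hence \eqref{eq:M} fails on the residual set $\bigcap O_{J,K}\subset\Lb^1\setminus\Lb^2$.
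\end{remark}

\subsection{Generic Wavelets}
Fix $\mathcal B$, and let $\mathcal W$ be the space of families of nonzero Schwartz functions satisfying \eqref{eq:LP}, with the Schwartz topology. It is a Baire space. One may instead take the subspace of families of the form used in \cite{mallat}, for a fixed finite rotation group, since the construction below preserves that form.

\begin{proposition}\label{prop:generic}
Localized families are dense in $\mathcal W$, and the conclusions of Theorem \ref{thm:main} hold on a residual subset of $\mathcal W$.
\end{proposition}
\begin{proof}
Given a family in $\mathcal W$, choose a radial cutoff $0\le\chi\le1$ of Gevrey order $2$, compactly supported away from the origin, with $\sum_\lambda\chi(2^j\omega)\Psi_\lambda(\omega)\ge1/2$ for $\omega\ne0$. Approximate each $\widehat{\psi^\beta}$ by a compactly supported function $\zeta^\beta$ of Gevrey order $2$ with $\zeta^\beta(0)=0$ and $\nabla\zeta^\beta(0)\ne0$. Form $\Psi'_\lambda$ from the $\zeta^\beta$ as in \eqref{eq:LP}, and set
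\[
F=\sum_\lambda\Psi'_\lambda,\qquad G=\sum_\lambda\chi(2^j\cdot)\Psi'_\lambda,\qquad\widetilde\zeta^\beta=\zeta^\beta\Big(1+\chi\frac{1-F}G\Big)^{1/2}.
\]
The functions $F$ and $G$ are even, invariant under dilation by $2$, and of Gevrey order $2$ away from the origin. As the approximation improves, $F\to1$ and $G$ converges in $C^\infty(\R^n\setminus\{0\})$, with $G\ge1/4$ eventually. Hence $\widetilde\zeta^\beta\to\widehat{\psi^\beta}$. The new Littlewood-Paley sum is $F+G(1-F)/G=1$. Each $\widetilde\zeta^\beta$ is compactly supported, of Gevrey order $2$, and equal to $\zeta^\beta$ near the origin. Its inverse Fourier transform therefore satisfies \eqref{eq:loc} for any $\kappa<1/2$. This proves density.

For a nonzero compactly supported $f\in\Lb^2(\R^n)$ and $0<\eps<1$, let $O_{f,\eps}\subset\mathcal W$ consist of the families that admit a finite prefix free set $\Tc$ of nonempty paths with
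\[
U[p]f\ne0,\quad\|(U[p]f)^\circ-(U[p]\delta)^\circ\|_2<\eps\quad(p\in\Tc),\qquad\sum_{p\in\Tc}\|U[p]f\|_2^2>(1-\eps)\|f\|_2^2 .
\]
This set is open, and by \eqref{eq:sync} it contains every localized family. On it, Lemma \ref{lem:lip}(b) gives $\mu_f(A)\le(\eps+\eps^2)\|f\|_2^2$ whenever $\mu(A)=0$. Intersect over rational $\eps$ and a countable dense set of $f$. By Lemma \ref{lem:lip}(a), every family in the intersection has $\mu_f\ll\mu$ for all $f$.
\end{proof}

\section{The $\Lb^q(\R^n)$ Scattering Transforms at Infinite Depth}\label{sec:Lq}
We now show that the finite depth coefficients of \cite{mallat} ($q=1$) and \cite{chl} ($1\le q\le2$) have a common limit.

\begin{theorem}\label{thm:Lq}
Suppose the wavelets are localized and $f\in\Lb^2(\R^n)$ has compact support. Then for $\mu$-almost every $\gamma$,
\[
\lim_{m\to\infty}\frac{\|U[\gamma|_m]f\|_q}{\|U[\gamma|_m]\delta\|_q}=\oS f(\gamma)\qquad\text{for all }q\in[1,2].
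\]
\end{theorem}
\begin{proof}
Assume $f\ne0$. Fix $\lambda_1$ and use the notation of Section \ref{sec:rec} with $h=\delta$. Put
\[
f_m=\frac{U[\gamma|_m]f}{\|U[\gamma|_m]\delta\|_2},\qquad a_m=\langle f_m,g_m\rangle\ge0,\qquad d_m=\|f_m-a_mg_m\|_2=\min_{t\in\R}\|f_m-tg_m\|_2 .
\]
By Theorem \ref{thm:main} and martingale convergence, $\|f_m\|_2\to\oS f<\infty$ almost surely. Also $d_m^2$ is a supermartingale, since
\[
\EE(d_{m+1}^2\mid\Fc_m)\le\sum_\lambda\|U[\lambda]f_m-a_mU[\lambda]g_m\|_2^2\le d_m^2 .
\]
To change norms, we will show that $d_m$ decays faster than every power of $r(m)$.

\emph{Step 1: an $\Lb^1$ bound.} Let $\rho=2\ell^B2^{J_r}$. Call block $r$ \emph{good} if $L_r\le\ell^3$ and every $m$ in the block satisfies $\|f_m\|_2\le\ell$ and $\rad_N(f_m),\rad_N(g_m)\le\rho/2$. This event belongs to $\Gc_r$. By Lemmas \ref{lem:rec}(c) and \ref{lem:path}, almost surely all but finitely many blocks are good. In a good block, $f_m$ and $g_m$ each have at most a fraction $2^{-N}$ of their mass outside $|x|\le\rho$. Cauchy-Schwarz on that ball gives, for large $r$,
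\begin{equation}\label{eq:L1}
\|g_m\|_1\le C\rho^{n/2},\qquad\|f_m\|_1\le C\ell\rho^{n/2},\qquad\|f_m-a_mg_m\|_1\le C\rho^{n/2}(d_m+\ell2^{-N}).
\end{equation}

\emph{Step 2: a large jump contracts $d_m$.} Let $m=\tau_r$. Suppose block $r$ is good, $\|g_m\|_1\ge\ell^{-2}2^{nJ_r/2}$, and the next letter $\lambda$ has $2^{j-J_r}\ge r^{1/(4n)}$. Let $t=\|f_m\|_1/\|g_m\|_1$ and $u=f_m-tg_m$. Then $\int u=0$ and $\|u\|_1\le2\|f_m-a_mg_m\|_1$. The mass of $|u|$ outside $|x|\le\rho$ is at most $2^{1-N}\|f_m\|_1$. Since $2^{-j}\rho\le2\ell^Br^{-1/(4n)}$, estimates \eqref{eq:wide} and \eqref{eq:L1} give, for large $r$,
\[
\|u*\psi_\lambda\|_2\le C\|\psi_\lambda\|_2\,\rho^{n/2}\big(2^{-j}\rho\,d_m+\ell2^{-N}\big),\qquad\|g_m*\psi_\lambda\|_2\ge\tfrac12\|g_m\|_1\|\psi_\lambda\|_2 .
\]
Consequently, for large $r$,
\[
d_{m+1}\le\frac{\|u*\psi_\lambda\|_2}{\|g_m*\psi_\lambda\|_2}\le\ell^C\big(r^{-1/(4n)}d_m+2^{-N}\big)\le\tfrac18d_m+e^{-\ell^2}.
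\]

\emph{Step 3: the rate.} By L\'evy's lemma, the conditional probability given $\Fc_{T_r}$ that block $r$ is not good tends to zero almost surely. By Lemma \ref{lem:rec}(d), the conditional probability that it is good but $\|g_{\tau_r}\|_1<\ell^{-2}2^{nJ_r/2}$ is at most $C/\ell$. By the maximal inequality, the conditional probability that $d_{\tau_r}>2d_{T_r}$ is at most $1/4$. These three events belong to $\Gc_r$. Given $\Gc_r$, the jump in Step 2 has probability at least $cr^{-1/2}$. Thus, almost surely for all large $r$,
\[
\pi_r:=\PP\big(d_{T_{r+1}}\le\tfrac14d_{T_r}+e^{-\ell^2}\mid\Fc_{T_r}\big)\ge cr^{-1/2}.
\]
Optional stopping gives $\EE(d_{T_{r+1}}^2\mid\Fc_{T_r})\le d_{T_r}^2$. Applying Cauchy-Schwarz on the complementary event,
\[
\EE(d_{T_{r+1}}\mid\Fc_{T_r})\le\big(\tfrac14\pi_r+\sqrt{1-\pi_r}\big)d_{T_r}+e^{-\ell^2}\le\big(1-\tfrac14\pi_r\big)d_{T_r}+e^{-\ell^2}.
\]
Fix an integer $k$ and let $w_r=r^kd_{T_r}$ and $\xi_r=(\EE(w_{r+1}\mid\Fc_{T_r})-w_r)_+$. Almost surely $\xi_r\le(r+1)^ke^{-\ell^2}$ for large $r$, so $\sum\xi_r<\infty$. By the Robbins-Siegmund theorem, $w_r$ is almost surely bounded. The maximal inequality and the Borel-Cantelli lemma also give $\sup_{m\ge T_r}d_m\le rd_{T_r}$ for all large $r$. Hence, almost surely, $d_m=O(r(m)^{-k})$ for every $k$.

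\emph{Step 4: change of norm.} Let $m$ lie in block $r$, with $r$ large. Interpolating between \eqref{eq:L1} and the definition of $d_m$,
\[
\|f_m-a_mg_m\|_q\le C\rho^{n(1/q-1/2)}(d_m+\ell2^{-N}).
\]
Young's inequality and the mass bound in Lemma \ref{lem:path} give $\|g_m\|_\infty\le C2^{-nj_m}r^{5M}\|g_m\|_1$. By regularity and \eqref{eq:L1}, this is at most $r^C\rho^{-n/2}$. Since $1=\|g_m\|_2^2\le\|g_m\|_q^q\|g_m\|_\infty^{2-q}$, we get $\|g_m\|_q\ge r^{-C}\rho^{n(1/q-1/2)}$. By Step 3,
\[
\left|\frac{\|f_m\|_q}{\|g_m\|_q}-a_m\right|\le Cr^C(d_m+\ell2^{-N})\longrightarrow0 .
\]
Finally $\big|a_m-\|f_m\|_2\big|\le d_m\to0$, so $a_m\to\oS f(\gamma)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:Lq} have the following immediate consequence.

\begin{corollary}
Suppose the wavelets are localized, $q\in[1,2]$, and $f,h\in\Lb^2(\R^n)$ have compact support. If $\|U[p]f\|_q=\|U[p]h\|_q$ for all sufficiently long paths $p$, then $\|U[p]f\|_2=\|U[p]h\|_2$ for every path, including the empty one, and $\|S_Jf-S_Jh\|\to0$.
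\end{corollary}

\section{Conclusion}
For localized wavelets in any dimension, Mallat's convergence condition holds for every signal of finite energy. The nonwindowed scattering transform is then a norm preserving, nonexpansive map from $\Lb^2(\R^n)$ to $\Lb^2(\Gamma,\mu)$. On compactly supported signals it is the common infinite depth limit of the normalized $\Lb^q(\R^n)$ scattering coefficients. For all wavelets in Mallat's class, the limiting distance is a Hellinger distance, and the Plancherel theorem holds with $\mu^*$ in place of $\mu$.

One question remains open. We do not know whether $\mu^*$ can be replaced by $\mu$ for every wavelet whose Dirac responses $U[p]\delta$ are all nonzero, and in particular for the exactly analytic Battle-Lemari\'e wavelet. The missing step is a bound like Lemma \ref{lem:path} on the width of $U[p]\delta$ along paths that are typical for another signal.

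\end{document}
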